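# Edge-local, local and local-unitary equivalence: canonical forms in matrix multiplication time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van den Nest and De Moor characterized edge-local equivalence of graphs by linear fractional transformations and obtained an $O(n^4)$ test. We give one normal form that covers edge-local equivalence, local equivalence, and equivalence of graph states under local orthogonal or local unitary matrices. For each relation, a canonical graph can be computed in randomized time $\tilde O(n^\omega)$. This is a factor of about $n$ faster than the best known pairwise tests, and any smaller exponent would carry over to solvability of binary linear systems. We also show that edge-local equivalence captures all real invertible local transformations of graph states exactly when $n\le 27$, and we find all exceptions for $n=28$.

## 1. Introduction

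### Setting

Graphs are simple, on the labelled vertex set $V=\{1,\dots,n\}$. Give $K=\mathbb F_2^2$ and $K^V$ their standard symplectic forms. Let $\sigma$ send $(0,0),(1,0),(0,1),(1,1)$ to the Pauli matrices $I,X,Z,Y$, and extend it to $K^V$ by tensor products.

A stabilizer code has a projector
$$\Pi=\frac1{|L|}\sum_{\ell\in L}\pm\sigma(\ell),$$
where $L\subseteq K^V$ is an isotropic subspace and the signed summands form a group. Every isotropic $L$ occurs, and two projectors with the same $L$ are conjugate by a Pauli operator. The graph state $|G\rangle$ of a graph with adjacency matrix $\Gamma$ has $L_G=\{(x,\Gamma x):x\in\mathbb F_2^n\}$.

Two codes are equivalent if $\Pi'=U\Pi U^\dagger$ with $U=\bigotimes_i U_i$. We consider four choices for the factors $U_i$:

- **RC:** the real Clifford group $\langle H,Z\rangle$, where $H$ is the Hadamard matrix;
- **LO:** the orthogonal group $O(2)$;
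- **LC:** the Clifford group;
- **LU:** the unitary group $U(2)$.

Each group contains the Pauli matrices up to phase, so each relation depends only on $L$ and $L'$. We apply the same names to graphs. Algorithms receive a basis of $L$.

Fix $\omega>2$ such that $n\times n$ matrices can be multiplied with $O(n^\omega)$ ring operations, for example $\omega=2.38$. The notation $\tilde O$ hides powers of $\log n$.

### Previous results

The group RC acts on $K^V$ by exchanging the two coordinates at any set of vertices. The main theorem of Van den Nest and De Moor [1, Theorem 2 and Proposition 1] therefore says:

> $G$ and $G'$ are edge-locally (pivot) equivalent if and only if $L_G$ and $L_{G'}$ are RC-equivalent. Equivalently, $\Gamma'=((A+I)\Gamma+A)(A\Gamma+A+I)^{-1}$ for some diagonal matrix $A$.

This gives an $O(n^4)$ test. See also Mhalla and Perdrix [2]. Similarly, LC-equivalence of graphs is equivalence under local complementation [3], which Bouchet [4] decides in time $O(n^4)$. Both tests solve $n^2$ linear equations in $O(n)$ unknowns, which takes $O(n^{\omega+1})$ with fast elimination.

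LU and LC differ on 27 qubits (Ji, Chen, Wei and Ying [5]), and they agree for states on at most 26 qubits (Claudet [6]). Claudet and Perdrix [7] decided LU-equivalence of graphs in quasipolynomial time, and Zhang [8] in time $\tilde O(n^{6.38})$. The best bound I know is due to Wang [9] and holds for all stabilizer codes. It is deterministic time $O(n^{\omega+1+\varepsilon})$, or $\tilde O(n^4)$ with ordinary elimination.

These algorithms compare two inputs. I know of no earlier polynomial-time canonical form for LC or LU.

### New results

A *canonical form* assigns to each $L$ an equivalent space that depends only on the class of $L$.

**Theorem A.** Each of RC, LO, LC and LU has a canonical form on stabilizer codes of any dimension, which sends graphs to graphs and can be computed

1. in $\tilde O(n^\omega\log(1/\epsilon))$ bit operations, with error probability at most $\epsilon\le 1/2$;
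2. deterministically in $\tilde O(n^{\omega+1})$ bit operations.

Moreover, edge-local equivalence and local equivalence can be decided with no error in expected time $O(n^\omega)$.

Thus the exponent falls from $3.38$ to $2.38$, or from $4$ to $3$ with ordinary elimination. This speed-up uses randomness. The deterministic bound has the same exponent as [9], but it computes a canonical form.

**Theorem B.** Solvability of an $n\times n$ linear system over $\mathbb F_2$ reduces in time $O(n^2)$ to each of the four equivalence problems, on graphs with $5n+1$ vertices.

The last theorem determines how far the theorem of [1] extends when Hadamard matrices are replaced by arbitrary real matrices. Call $G,G'$ *real-equivalent* if $|G'\rangle$ is proportional to $(g_1\otimes\dots\otimes g_n)|G\rangle$ for some $g_i\in GL_2(\mathbb R)$. Put $C_G=\operatorname{im}(\Gamma+I)\subseteq\mathbb F_2^n$.

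**Theorem C.** For $n\le27$, two graphs are real-equivalent if and only if they are edge-locally equivalent. This fails for every $n\ge28$.

For $n=28$, the real class of $G$ consists of two edge-local classes if $C_G$ equals $C_{KG(8,2)}$ up to a permutation of coordinates, where $KG(8,2)$ is the Kneser graph. Otherwise it consists of one.

The main new tool is Theorem 4. It was known that an LU-equivalence of stabilizer states is diagonal in *some* Pauli bases [10, 11]. Theorem 4 computes at most three choices of such bases from one connected code alone, and every LU-equivalence respects these choices. It replaces the minimal-local-set covers of [7–9].

## 2. Equivalence in a fixed frame

We identify binary vectors with $0/1$ integer vectors. We write $xy$ for the coordinatewise product and $x\oplus y$ for the sum modulo 2, so that over $\mathbb Z$
$$x\oplus y=x+y-2xy.\tag{1}$$

An *axis* at $i$ is a nonzero vector $a_i$ in the $i$th copy $K_i$ of $K$. A *frame* $a$ is a choice of an axis at every vertex. Given a frame, complete each $a_i$ to a basis $a_i,b_i$, and use the coordinates $\ell_i=u_ib_i+w_ia_i$. For isotropic $L$ define
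$$C=\{u:(u,w)\in L\text{ for some }w\},\qquad E=\{w:(0,w)\in L\}^\perp,$$
$$\beta(u,y)=w\cdot y\quad\text{for }(u,w)\in L,\ y\in E.$$
The bilinear form $\beta:C\times E\to\mathbb F_2$ is well defined. Isotropy says that $C\subseteq E$ and that $\beta$ is symmetric on $C\times C$. Conversely, each such triple comes from exactly one isotropic space,
$$L(C,E,\beta)=\{(u,w):u\in C,\ w\cdot y=\beta(u,y)\text{ for all }y\in E\}.$$
States, for which $\dim L=n$, have $C=E$.

Put
$$\Theta=\{\theta\in(\mathbb R/\mathbb Z)^n:\ 4\theta\cdot(xyz)=0\text{ for all }x\in C,\ y,z\in E\}.$$
By (1), $\theta\in\Theta$ exactly when $2\theta\cdot(xy)$ is additive in $y\in E$ for each $x\in C$. It is then also additive in $x$, since $C\subseteq E$. So the equation
$$\tfrac12\beta_\theta(x,y)=2\theta\cdot(xy)\pmod 1$$
defines a bilinear form $\beta_\theta:C\times E\to\mathbb F_2$. Define the binary vector spaces
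$$\mathcal B=\{\beta_\theta:\theta\in\Theta\},\qquad \mathcal D=\{\beta_\theta:4\theta=0\}=\{(x,y)\mapsto d\cdot(xy):d\in\mathbb F_2^n\}.$$
Both depend only on $C$ and $E$.

**Proposition 1.** Let $L,L'$ have triples $(C,E,\beta)$, $(C',E',\beta')$ in frames $a,a'$. There is an LU-equivalence from $L$ to $L'$ with $U_i\sigma(a_i)U_i^\dagger=\pm\sigma(a_i')$ for all $i$ if and only if
$$C=C',\qquad E=E',\qquad \beta+\beta'\in\mathcal B.$$
The same holds for LC, with $\mathcal D$ in place of $\mathcal B$.

*Proof.* After local Clifford changes of basis, the vectors $a_i,a_i'$ represent $Z$ and the vectors $b_i,b_i'$ represent $X$. Cliffords preserving $\pm Z$ act on $K$ as the maps $(u,w)\mapsto(u,w+du)$. This proves the LC statement.

In general, $U$ is a diagonal product unitary followed by a Pauli operator. Absorb the Pauli operator into $\Pi'$. Then conjugate both projectors by a product of $X$'s so that the $Z$-type stabilizers of $\Pi$ all have sign $+$. Now, up to phase, $U$ is
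$$U_\theta:|y\rangle\mapsto e^{2\pi i\,\theta\cdot y}|y\rangle$$
for some $\theta$. The projectors have the same diagonal, hence the same signed $Z$-type stabilizers. In particular $E=E'$.

The nonzero entries of $\Pi$ are
$$\langle y\oplus x|\Pi|y\rangle=|C|^{-1}\eta_x(-1)^{\beta(x,y)}\qquad(x\in C,\ y\in E),\tag2$$
where $|\eta_x|=1$, and likewise for $\Pi'$. Conjugation by $U_\theta$ multiplies this entry by $e^{2\pi i(\theta\cdot x-2\theta\cdot(xy))}$. Hence $C=C'$. Dividing by the entry with $y=0$ gives
$$2\theta\cdot(xy)=\tfrac12(\beta+\beta')(x,y)\pmod 1.$$
Thus $\theta\in\Theta$ and $\beta+\beta'=\beta_\theta$.

Conversely, suppose $C=C'$, $E=E'$ and $\beta'=\beta+\beta_\theta$. Then $U_\theta\Pi U_\theta^\dagger$ has the form (2) with $\beta'$ in place of $\beta$. So it equals $|L'|^{-1}\sum_{\ell\in L'}c_\ell\sigma(\ell)$ with $|c_\ell|=1$. It is Hermitian, so $c_\ell=\pm1$. Idempotence expresses each $c_\ell$ as an average of numbers of modulus one, which must all equal $c_\ell$. This says that the operators $c_\ell\sigma(\ell)$ form a group. So $U_\theta\Pi U_\theta^\dagger$ is a stabilizer projector for $L'$. ∎

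Coordinate $i$ defines a point $p_i\in E^*$, and we view elements of $E$ as linear functions on $E^*$. Call $\theta$ *reduced* if the points $p_i$ with $\theta_i\ne0$ are distinct and none of them vanishes on $C$. Every form in $\mathcal B$ comes from a reduced $\theta$: add together the angles at equal points, and discard the angles at points vanishing on $C$.

We use the minimum distance of Reed–Muller codes in the following form.

> **(RM)** A nonempty subset of $\mathbb F_2^m$ over which every polynomial of degree at most $k$ sums to zero has at least $2^{k+1}$ points.

The next lemma is a version of the logarithmic level bound of [7].

**Lemma 2.** A reduced $\theta\in\Theta$ has order $2^r$ for some $r$. Suppose $r\ge3$, and let $T=\{p_i:\theta_i\text{ has order }2^r\}$. Then
$$\sum_{p\in T}x(p)y_1(p)\cdots y_{r-1}(p)=0\pmod 2\qquad(x\in C,\ y_j\in E),\tag3$$
and $2^r\le n$.

*Proof.* Induction using (1) gives
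$$2^k\theta\cdot(xy_1\cdots y_k)=0\qquad(k\ge2).\tag4$$
Fix $i\in\operatorname{supp}\theta$ and choose $x\in C$ with $x_i=1$. For each other $j\in\operatorname{supp}\theta$, choose $y\in E$ with $y_i\ne y_j$, and take whichever of $y$ and $\mathbf 1-y$ equals 1 at $i$. On $\operatorname{supp}\theta$, the product of $x$ and these factors is the $i$th unit vector. Expand the product and apply (4), repeating $x$ in short terms. This shows that a power of two kills $\theta_i$.

If $r\ge3$, then (4) with $k=r-1$ is (3). Choose $x\in C$ not vanishing on $T$. By (3), all polynomials of degree at most $r-1$ sum to zero over $\{p\in T:x(p)=1\}$; lower-degree monomials are padded with $x$. Now (RM) gives $2^r\le n$. ∎

## 3. Canonical frames

For $S\subseteq V$, write $L_S=L\cap K^S$. Let $\pi_i$ be the projection onto $K_i$. We say that $L$ *splits along* $S$ if $L=L_S\oplus L_{V\setminus S}$, and that $L$ is *connected* if it splits only along $\emptyset$ and $V$.

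Splitting is equivalent to $\Pi$ being a tensor product across $S$. So the partition into connected components is LU-invariant, and equivalence can be tested on each component separately.

A connected $L$ with $n\ge2$ has $L_{\{i\}}=0$ for every $i$. Indeed, a nonzero $p\in L_{\{i\}}$ would force $\pi_i(L)=\langle p\rangle$ by isotropy, and $L$ would split.

For a subspace $M_i\subseteq K_i$, let $\mathcal A(M_i)$ be the complex span of $\{\sigma(p):p\in M_i\}$. We say that $U$ *matches* $M_i$ with $M_i'$ if
$$U_i\mathcal A(M_i)U_i^\dagger=\mathcal A(M_i').$$
Matched spaces have equal dimension. The spaces $0$ and $K_i$ are always matched with themselves. Lines $\langle a_i\rangle,\langle a_i'\rangle$ are matched exactly when $U_i\sigma(a_i)U_i^\dagger=\pm\sigma(a_i')$. Two frames are matched if all their lines are.

**Lemma 3.** Let $U$ be an LU-equivalence between connected spaces $L,L'$, with $n\ge2$. Suppose $U$ matches $M_j$ with $M_j'$ for all $j$, and put $M=\bigoplus M_j$, $M'=\bigoplus M_j'$. Then $U$ matches $\pi_i(L\cap M)$ with $\pi_i(L'\cap M')$ for every $i$.

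*Proof.* The Hilbert–Schmidt projection of $\Pi$ onto $\bigotimes_j\mathcal A(M_j)$ is
$$\Pi_M=\frac1{|L|}\sum_{\ell\in L\cap M}\pm\,\sigma(\ell_i)\otimes\sigma(\ell|_{V\setminus i}).$$
Conjugation by $U$ is an isometry, so it sends $\Pi_M$ to $\Pi'_{M'}$. Since $L_{\{i\}}=0$, the second tensor factors in this sum are distinct Pauli operators, hence linearly independent. Applying all linear functionals to the second factor therefore yields exactly $\mathcal A(\pi_i(L\cap M))$. The same holds for $L'$, and the lemma follows. ∎

**Theorem 4.** For connected $L$ with $n\ge3$, one can compute deterministically in time $O(n^\omega)$ a set $\mathcal F(L)$ of one or three frames with the following property. Every LU-equivalence from $L$ to $L'$ matches the frames of $\mathcal F(L)$ bijectively with those of $\mathcal F(L')$.

*Proof.* With one exception, in Case 3, every axis we construct spans a space $\pi_i(L\cap M)$. Here each summand of $M$ is $0$, $K_j$, or the line of an earlier axis. Every decision depends only on the dimensions of such spaces and on the order of $V$. By Lemma 3 and induction, the runs on $L$ and $L'$ make the same decisions and produce matched axes.

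**A partition of $V$.** Start with $F=\emptyset$ and scan $V$ in order, adding $i$ to $F$ when $\pi_i(L_{F\cup i})=0$. At the end, $F$ is maximal subject to $L_F=0$.

For $j\notin F$, the space $L_{F\cup j}$ is nonzero, and $\pi_j$ is injective on it. Let $N$ be the set of $j\notin F$ for which it has dimension one, and $J$ the set for which it has dimension two. For $j\in N$, let $a_j$ span $\pi_j(L_{F\cup j})$. For $j\in J$ there are linear maps $\varphi_{ij}:K_j\to K_i$ such that
$$L_{F\cup j}=\Big\{p+\sum_{i\in F}\varphi_{ij}p:\ p\in K_j\Big\}.$$
Clearing the coordinates in $J$ one at a time gives
$$L=L_{F\cup N}+\sum_{j\in J}L_{F\cup j}.\tag5$$
Let $\Delta$ be the bipartite graph on $F\cup J$ whose edges are the pairs $ij$ with $\varphi_{ij}\neq0$.

**Propagation.** If $\varphi_{ij}$ has rank one, it supplies an axis at both ends:
$$\operatorname{im}\varphi_{ij}=\pi_i(L_{F\cup j}),\qquad \ker\varphi_{ij}=\pi_j(L_{(F\setminus i)\cup j}).$$
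If it has rank two, an axis at either end supplies one at the other:
$$\langle\varphi_{ij}a_j\rangle=\pi_i\big(L\cap(K^F\oplus\langle a_j\rangle)\big),\qquad
\langle\varphi_{ij}^{-1}a_i\rangle=\pi_j\big(L\cap(K^{(F\setminus i)\cup j}\oplus\langle a_i\rangle)\big).$$
So it suffices to find one axis in each component of $\Delta$ and propagate it along a breadth-first search tree. All ties are broken by the order of $V$.

**Case 1: $N\neq\emptyset$.** Form a chain $0=M^0\subset\dots\subset M^{2|N|}=K^N$ by adding, for each $j\in N$ in order, first $a_j$ and then all of $K_j$. The spaces
$$L^t=L\cap(K^F\oplus M^t)$$
grow from $0$ to $L_{F\cup N}$, by at most one dimension at each step. Hence, if $i\in F$ and $\pi_i(L_{F\cup N})\ne0$, the first nonzero space $\pi_i(L^t)$ is a line. It supplies an axis at $i$.

Every component $S$ of $\Delta$ contains such an $i$. Otherwise each summand of (5) would be supported inside $S$ or outside $S$, so $L$ would split along $S$. This is impossible, because $S$ is nonempty and misses $N$.

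In the remaining cases $N=\emptyset$. Then $L_{F\cup N}=0$, and (5) shows that $\Delta$ is connected.

**Case 2: $N=\emptyset$ and some $\varphi_{ij}$ has rank one.** The first such edge supplies an axis.

**Case 3: $N=\emptyset$ and every nonzero $\varphi_{ij}$ is invertible.** Let $j=\min J$, and propagate each of the three axes at $j$. This gives three frames. It remains to show that $U$ matches every line of $K_j$ with a line. The argument is essentially due to Rains [12].

Let $i$ be a neighbour of $j$. It is not the only one. Otherwise $L_{F\cup j}$ would be a maximal isotropic subspace of $K_i\oplus K_j$, and $L$ would split along $\{i,j\}\ne V$.

Take $M=K^{F\cup j}$. The traceless part of $\Pi_M$ is proportional to
$$\sum_{p\ne0}\pm\,\sigma(p)\otimes\sigma(\varphi_{ij}p)\otimes\tau_p .$$
The three Pauli operators $\tau_p$ are distinct because $j$ has a second neighbour. Applying linear functionals to the last factor yields the span of the three operators $\sigma(p)\otimes\sigma(\varphi_{ij}p)$. The only rank-one tensors in this span are multiples of these three operators.

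Conjugation by $U_j\otimes U_i$ sends this span to the corresponding span for $L'$ and preserves tensor rank. So $U_j$ permutes $X,Y,Z$ up to sign, as required.

**Running time.** Take a matrix with kernel $L$ and at most $2n$ rows. It has two columns for each vertex. The scan keeps a vertex exactly when its two columns are independent modulo those already kept.

To scan $m$ vertices, scan the first half recursively, reduce the second half modulo the columns just kept, and scan the second half recursively. The reduction costs $O(nm^{\omega-1})$, so the total is $O(n^\omega)$.

One further elimination turns the columns of $F$ into unit vectors. We can then read off $N$, $J$, the axes on $N$ and all the $\varphi_{ij}$. In Case 1, one echelon form gives a basis of $L_{F\cup N}$ adapted to the chain $(L^t)$. The axis at $i$ is the first nonzero $i$th coordinate along this basis. Everything else costs $O(n^2)$. ∎

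## 4. Computing the normal form

By Proposition 1 and Theorem 4, it remains to choose a canonical element of $\beta+\mathcal D$ or $\beta+\mathcal B$. Writing down a basis of either space can take order $n^3$ bits, so we handle these spaces implicitly.

We use standard fast linear algebra, including the computation of the lexicographically first maximal independent set of rows. We also use the theorem of Storjohann and Mulders [13] that Howell forms and kernels of $O(n)\times O(n)$ matrices over $\mathbb Z/q$ can be computed with $O(n^\omega)$ operations on $O(\log q)$-bit integers. In particular, $k$ generators of a submodule of $(\mathbb Z/q)^n$ can be reduced to at most $n$ generators with $O(\lceil k/n\rceil n^\omega)$ operations.

Randomization has been used before to shorten generating sets of products of subspaces, for example by Khuri-Makdisi [14]. We need the following elementary form.

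**Lemma 5.** Let $\Phi$ be a biadditive map of finite abelian groups whose values generate a group $W$ of order at most $2^d$. Evaluate $\Phi$ at independent uniform pairs. The expected number of samples needed to generate $W$ is at most $4d$. Moreover, $sd$ samples suffice except with probability at most $d(3/4)^s$.

*Proof.* Let $W'$ be a proper subgroup of $W$. The elements $x$ with $\Phi(x,\cdot)\subseteq W'$ form a proper subgroup. For any other $x$, the elements $y$ with $\Phi(x,y)\in W'$ form a proper subgroup. So a sample lies outside $W'$ with probability at least $1/4$. At most $d$ such enlargements are needed. For the last assertion, divide the samples into $d$ batches of size $s$. ∎

Below, $s$ is a sufficiently large constant multiple of $\log(n/\epsilon)$. A union bound then makes the total failure probability at most $\epsilon$.

**Lemma 6.** One can find at most $n$ elements of $\Theta$ whose forms span $\mathcal B$, with common denominator $2^r\le\max(4,n)$. This takes randomized time $\tilde O(sn^\omega)$ or deterministic time $\tilde O(n^{\omega+1})$.

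*Proof.* Put $r=\max(2,\lfloor\log_2n\rfloor)$ and $R=\mathbb Z/2^r$. For submodules $M,M'\subseteq R^n$, let $MM'$ be the span of their coordinatewise products. For a binary code $E$, let $\Lambda(E)\subseteq R^n$ be the span of all its words.

By Lemma 2, we need only consider $\theta=t/2^r$ with $t\in R^n$. Such a $\theta$ lies in $\Theta$ exactly when $t$ is orthogonal to
$$4\,\Lambda(C)\Lambda(E)\Lambda(E).\tag6$$

As in [8], we build the constraints iteratively and compress after each step. Let $M$ be the $R$-span of a binary basis of $E$, and put
$$\Lambda_1=M,\qquad\Lambda_{k+1}=M+2M\Lambda_k .$$
We claim that $\Lambda_r=\Lambda(E)$. Equation (1) gives $2\Lambda(E)\Lambda(E)\subseteq\Lambda(E)$, so $\Lambda_r\subseteq\Lambda(E)$. The reverse inclusion follows from $2^r=0$ in $R$ and the identity
$$y_1\oplus\dots\oplus y_m=\sum_{\emptyset\neq S\subseteq\{1,\dots,m\}}(-2)^{|S|-1}\prod_{j\in S}y_j.$$
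The same construction gives $\Lambda(C)$. So we need $O(r)$ products of modules to obtain (6), followed by one kernel computation.

By Lemma 5, $snr$ random products generate a product of two modules with high probability. A uniform element of a module is a uniform linear combination of its generators. So all samples are obtained from $O(sr)$ multiplications of $n\times n$ matrices. After each product we compress to at most $n$ generators. The deterministic version uses all the at most $n^2$ products of generators instead. ∎

Write forms as matrices in the reduced echelon bases $(c_a)$ of $C$ and $(e_b)$ of $E$. Order the positions $(a,b)$ lexicographically.

**Lemma 7.** Let $\mathcal S$ be $\mathcal D$ or $\mathcal B$. The lexicographically least element of $\beta+\mathcal S$ can be found within the time bounds of Lemma 6.

*Proof.* Take $\theta^1,\dots,\theta^m$, with $m\le n$, whose forms span $\mathcal S$. For $\mathcal D$, use the unit vectors divided by 4. Define
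$$\Phi(x,y)=(\beta_{\theta^1}(x,y),\dots,\beta_{\theta^m}(x,y))\in\mathbb F_2^m.$$
One matrix product over $R$ evaluates $\Phi$ at any $n$ pairs.

Call $(a,b)$ *leading* if $\Phi(c_a,e_b)$ is not in the span of the values at earlier positions. Equivalently, $(a,b)$ is the first nonzero position of some form in $\mathcal S$. There are at most $n$ leading positions, and the least element of $\beta+\mathcal S$ is the unique element vanishing at all of them.

Once these positions are known, solve $\lambda\cdot\Phi(c_a,e_b)=\beta(c_a,e_b)$ at them, and put $\theta=\sum_k\lambda_k\theta^k$. One more matrix product gives the answer $\beta+\beta_\theta$. The deterministic algorithm finds the leading positions by listing all the at most $n^2$ values.

The randomized algorithm locates all leading positions by simultaneous bisection. Pad both bases with zero vectors to a common length that is a power of two and is less than $2n$. Every dyadic interval of positions is then a rectangle $A\times B$ of indices.

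Suppose we know the number $\delta(P)$ of leading positions in each dyadic interval $P$ of the current length. At the start there is one interval, and we use the upper bound $n$ for $\delta$. For each $P$ with $\delta(P)>0$ and each half $P'=A\times B$ of $P$, draw $s\delta(P)$ values $\Phi(x,y)$, with
$$x\text{ uniform in }\langle c_a:a\in A\rangle,\qquad y\text{ uniform in }\langle e_b:b\in B\rangle.$$

These samples lie in the span of the values on $P'$. Modulo the span of all values before $P'$, that span has dimension at most $\delta(P)$. So by Lemma 5, with high probability the samples generate it modulo the earlier values. Intervals with $\delta(P)=0$ add nothing to the span.

By induction along the order, the samples up to the end of any half span the same space as all values up to that point. List the samples in the order of their halves, and compute the lexicographically first maximal independent subset. Exactly $\delta(P')$ of its members come from $P'$.

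Each stage uses at most $2sn$ samples and costs $\tilde O(sn^\omega)$. After $O(\log n)$ stages the intervals are single positions. ∎

### Proof of Theorem A

**RC and LO.** Up to phase, $O(2)$ is exactly the group of unitaries preserving $\pm Y$. It consists of the matrices $e^{itY}$ and $Ze^{itY}$. The Cliffords preserving $\pm Y$ act on $K$ as $I$ or $H$ does.

Use the coordinates $a_i=(1,1)$, $b_i=(0,1)$, so that $\sigma(a_i)=Y$. By Proposition 1, $(C,E,\beta+\mathcal D)$ is a complete RC-invariant and $(C,E,\beta+\mathcal B)$ is a complete LO-invariant. Output $L(C,E,\beta_0)$ in the same coordinates, where $\beta_0$ is the least element of the coset.

**LC and LU.** First find the components of $L$. The reduced echelon basis of a split space is the union of those of its parts. So it suffices to join vertices that occur in the support of a common basis vector.

A connected space on two vertices is spanned by one vector of full support, or is the graph of a bijection $K\to K$. Hence for components with at most two vertices, the dimension determines the class, and we output a fixed representative.

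For a larger component, compute $\mathcal F(L)$. For each frame, compute $(C,E,\beta_0)$, using $\mathcal D$ for LC and $\mathcal B$ for LU. Form $L(C,E,\beta_0)$ in the standard coordinates $(u,w)=(x,z)$. By Proposition 1, each of these spaces is equivalent to $L$. By Theorem 4 and Proposition 1, equivalent inputs give the same set of spaces. Output the one with the least reduced echelon basis.

In all four cases, the running times follow from Theorem 4 and Lemmas 6 and 7.

**Returning a graph.** Suppose the input is $L_G$, and let $L_0$ be the space just computed. Take the first information set of its $x$-projection, and exchange $x_i,z_i$ outside this set.

The new $x$-projection is injective. Indeed, a vector in its kernel has old $x$-part zero. Its old $z$-part is then orthogonal to the old $x$-projection and supported on the information set, so it is zero too. We obtain $\{(x,\Gamma_0x)\}$ with $\Gamma_0$ symmetric.

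For LC and LU, remove the diagonal of $\Gamma_0$ by local Cliffords. For RC and LO, $L_0$ has a real projector, so $x\cdot z=0$ throughout $L_0$. The exchanges preserve this identity, so $\Gamma_0$ already has zero diagonal. This step depends only on $L_0$, and we apply it whenever $\dim L_0=n$. The result is therefore still canonical.

**Decision without error.** For RC and LC, Proposition 1 and Theorem 4 leave at most three questions of the form "is $\gamma\in\mathcal D$?" per component. Sample $8(n+1)$ equations
$$d\cdot(xy)=\gamma(x,y).$$
If they are inconsistent, answer no. Otherwise take a solution $d$ and check it on all basis pairs with one matrix product. Answer yes if it passes, and repeat if it fails.

Apply Lemma 5 to $(x,y)\mapsto(xy,\gamma(x,y))$. By Markov's inequality, the sampled equations span all equations with probability at least $1/2$. So the expected time is $O(n^\omega)$. ∎

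## 5. Proof of Theorem B

Let $M$ be a binary $n\times n$ matrix with columns $M_j$, and let $b\in\mathbb F_2^n$. The graph $G_b$ has one vertex for each row of $M$, a vertex $v$, and a four-clique $\{j_1,j_2,j_3,j_4\}$ for each column $j$. Its other edges join

- $v$ to the rows in the support of $b$;
- $j_1$ and $j_2$ to $v$;
- $j_1$ and $j_3$ to the rows in the support of $M_j$.

By [1, Theorem 2 and Propositions 4 and 5], if $P$ is an invertible principal submatrix of an adjacency matrix, then
$$\begin{pmatrix}P&N\\N^T&S\end{pmatrix}\longmapsto\begin{pmatrix}P^{-1}&P^{-1}N\\N^TP^{-1}&S+N^TP^{-1}N\end{pmatrix}$$
is an edge-local equivalence.

Apply this to the $j$th clique. Here $P^2=I$, and $P$ fixes every vector of even weight. Also
$$N=\alpha e_v^T+\gamma M_j^T,\qquad\alpha=(1,1,0,0)^T,\quad\gamma=(1,0,1,0)^T,$$
where $e_v$ is the unit vector at $v$ and $M_j$ is padded with zeros. Therefore $P^{-1}N=N$ and $N^TP^{-1}N=e_vM_j^T+M_je_v^T$. The transformation sends $G_b$ to $G_{b+M_j}$.

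If $Ma=b$ is solvable, it follows that $G_0$ and $G_b$ are edge-locally equivalent, hence equivalent in all four senses.

If it is not solvable, the cut between the row vertices and the rest has rank $\operatorname{rank}M$ in $G_0$ and $\operatorname{rank}M+1$ in $G_b$. The cut rank is the binary logarithm of the Schmidt rank of the graph state, so it is LU-invariant. The graphs are then inequivalent in all four senses. ∎

## 6. Proof of Theorem C

**Step 1: real equivalence is LO-equivalence.** This is the usual Kempf–Ness convexity argument. Invertible local maps preserve the set of unentangled qubits, which are the isolated vertices. Remove these, so that all one-qubit marginals of both states are maximally mixed.

Up to scalars, write $g_i=O_ie^{h_i}$, with $O_i$ orthogonal and $h_i$ real, symmetric and traceless. Let $h=\sum_i h_i$, with $h_i$ acting on qubit $i$, and put
$$f(t)=\|e^{th}|G\rangle\|^2.$$
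Both $|G\rangle$ and $e^h|G\rangle$ have maximally mixed marginals, so $f'(0)=f'(1)=0$. Since $f''(t)=4\|he^{th}|G\rangle\|^2\ge0$, it follows that $h|G\rangle=0$. Hence $|G'\rangle=\pm\bigotimes_iO_i|G\rangle$.

**Step 2: counting classes.** In the frame used for RC and LO, we have $u=x+z$. So $L_G$ has $C=E=C_G$. This code contains $\mathbf 1$, because $(\Gamma+I)x=0$ implies $\mathbf 1\cdot x=x^T(\Gamma+I)x=0$.

By Proposition 1, the LO-class of $L_G$ consists of $|\mathcal B/\mathcal D|$ RC-classes. Each contains a graph, by the argument under "Returning a graph". By [1], **the real class of $G$ consists of exactly $|\mathcal B/\mathcal D|$ edge-local classes.**

**Step 3: the upper bound.** As in Claudet's work on LU and LC [6], we use low-weight Reed–Muller words. Put
$$q(p)=p_1p_2+p_3p_4+p_5p_6,\qquad Q=\{p\in\mathbb F_2^6:q(p)=1\},$$
so that $|Q|=28$. The classification of Kasami and Tokura [15], applied to $RM(m-4,m)$, gives the following.

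> Let $T\subseteq\mathbb F_2^m$ satisfy $0<|T|<32$, and suppose every polynomial of degree at most 3 sums to zero over $T$. Then $T$ is a 4-dimensional affine subspace $A_1$, or the symmetric difference of two such subspaces $A_1,A_2$, or the image of $Q$ under an injective affine map.

Let $n\le28$, and suppose $\theta$ is reduced with $\beta_\theta\notin\mathcal D$. Its order is $2^r$ with $r\ge3$. Since $\mathbf 1\in C=E$, equation (3) says that all polynomials of degree at most $r$ sum to zero over $T$. By (RM), $2^{r+1}\le28$. So $r=3$ and the classification applies.

In the first two cases, let $t$ be the integer-valued function $1_{A_1}$ or $1_{A_1}-1_{A_2}$. It equals $\pm1$ on $T$ and vanishes elsewhere. Regard it as a vector supported on the coordinates where $\theta_i$ has order 8. Then $4(\theta-t/8)=0$.

A product of two affine functions has weight divisible by 4 on a 4-dimensional affine space. So $t\cdot(xy)\equiv0\pmod4$ for all $x,y\in C$. Hence $\beta_\theta=\beta_{\theta-t/8}\in\mathcal D$, a contradiction.

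So $T$ is a copy of $Q$. Then $n=28$, and $C$ is the code $C_Q$ of affine functions on $Q$, up to a permutation. Every $\theta_i$ has order 8, and the difference of two such vectors $\theta$ is killed by 4. Thus $|\mathcal B/\mathcal D|\le2$ for this code, and $\mathcal B=\mathcal D$ in every other case with $n\le28$.

**Step 4: the exception occurs.** The code $C_Q$ also underlies the 28-qubit counterexample to LU = LC in [16]. Take $\theta=\mathbf 1/8$. The product of $q$ with three affine functions has degree at most 5, so it has even weight on $\mathbb F_2^6$. Hence $\theta\in\Theta$, and $\beta_\theta(x,y)=\operatorname{wt}(xy)/2 \bmod 2$.

Regard $p_1,\dots,p_6$ as the coordinate functions on $Q$, and define
$$\lambda(\gamma)=\gamma(\mathbf 1,\mathbf 1)+\gamma(p_1,p_2)+\gamma(p_3,p_4)+\gamma(p_5,p_6).$$
This functional vanishes on $\mathcal D$, since $1+q=0$ on $Q$. Each of $p_1p_2$, $p_3p_4$, $p_5p_6$ has weight 10 on $Q$, so
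$$\lambda(\beta_\theta)=14+5+5+5=1\pmod2.$$
Therefore $|\mathcal B/\mathcal D|=2$.

It remains to realize $C_Q$ by a graph. Let $[\cdot,\cdot]$ be the polar form of $q$, and join distinct $p,p'\in Q$ when $[p,p']=0$. Column $p$ of $\Gamma+I$ is the function $1+[p,\cdot\,]$. The form is nondegenerate and $Q$ affinely spans $\mathbb F_2^6$, so these columns span $C_Q$.

To identify this graph, model $(\mathbb F_2^6,q)$ by the even-weight vectors of $\mathbb F_2^8$ modulo $\mathbf 1$, with $q=\operatorname{wt}/2 \bmod 2$. Then $Q$ consists of the 28 two-element subsets, and adjacency is disjointness. The graph is $KG(8,2)$.

Adding isolated vertices to a real-equivalent, edge-locally inequivalent pair on 28 vertices gives such a pair for every $n>28$. ∎
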